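# Chain Aczel-Mendler Bisimulations in a Regular Category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubut proved that regular Aczel-Mendler bisimulations compose and capture behavioural equivalence when the functor covers pullbacks. In this paper, we replace their single witness by a finite chain of witnesses. In any regular category, the resulting bisimulations: 1) compose and include all behavioural equivalences, for every functor, 2) coincide with Dubut's under his hypothesis, 3) are sound, and have the homomorphisms as their maps, when the functor is *normal*. Under mild assumptions, normality is necessary for any class of relations to compose and have the right maps. We characterise normal functors as the restrictions of functors on toposes that cover two special kinds of pullbacks. Finally, we prove that, even for sets, no condition on the limits preserved by the functor itself characterises normality.

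## Introduction

A bisimulation certifies that two states behave alike by inspecting one transition at a time. Such certificates are useful because they can be reversed and composed, and because the functional ones are exactly the morphisms of systems.

When systems are coalgebras $X\to FX$, the classical definition is that of Aczel and Mendler [AM89]: a bisimulation is a relation which is itself a coalgebra, compatibly with its projections. Composing two of them requires choosing an intermediate state, and then gluing two witnesses. Dubut [Dub25] removed the choice. His *regular AM-bisimulations* make sense in any regular category, and his main results (Proposition 2.16 and Theorem 2.18 there) show that they compose and include the behavioural equivalences when $F$ covers pullbacks.

That hypothesis performs the gluing. It fails for bounded non-determinism, for monotone neighbourhood systems, and for simple functors on modules. Here we remove the gluing as well, and determine how far the resulting theory extends.

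### Outline

Section 1 recalls relations and their liftings. Section 2 introduces chain AM-bisimulations and proves the main theorem, its converses, and two criteria for normality. Section 3 characterises normality using toposes. Section 4 shows that limit preservation alone cannot do so. Section 5 gives examples.

### Contributions

1. We extend Dubut's results to all normal functors (Theorem 2.4). Covering pullbacks *along monos* is enough for normality (Theorem 2.9). In an abelian category, preserving monos is necessary and sufficient (Theorem 2.10).
2. We prove that the hypotheses are optimal, for the original notion (Theorem 2.6) and for any possible replacement (Theorem 2.8). These converses use mild side conditions, chiefly a weak form of strength.
3. We characterise normal functors on an arbitrary regular category by an embedding theorem (Theorem 3.6).
4. We construct two set functors that preserve the same limits and weakly preserve the same limits, of which only one is normal. The other can be made to pass the normality test up to any prescribed length (Theorem 4.1).

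### Related work

The closest results in regular categories are those of [Dub25] and Staton [Sta11].

More is known in $\mathbf{Set}$. There, Theorem 2.6 is due to Gumm and Schröder [GS00, GS05], and normality means having a normal lax extension. Marti and Venema [MV15] showed that such extensions capture behavioural equivalence, and related their existence to monotone predicate liftings (see also [GHN+23]).

Goncharov, Hofmann, Nora, Schröder and Wild [GHN+25a] proved the $\mathbf{Set}$ cases of Theorem 2.9 and Proposition 3.4. They also showed that preserving 1/4-iso pullbacks is necessary but not sufficient, leaving a gap between their conditions. Theorem 3.6 closes this gap up to subfunctors, and Theorem 4.1 shows that no limit-preservation condition closes it. In [GHN+25b] they prove necessity results for notions induced by relators on $\mathbf{Set}$. Theorem 2.8 adapts their use of constant coalgebras, but does not assume a relator.

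### Notations

Throughout, $\mathcal C$ is a regular category and $F$ is an endofunctor of $\mathcal C$, not assumed to preserve regular epis. Morphisms compose as $g\cdot f$. Relations compose in diagrammatic order, as $R;S$. We write $R^\dagger$ for the converse, $\Delta$ for the diagonal and $\sqsubseteq$ for inclusion.

## 1. Relations and Their Liftings

### 1.1. Relations in a Regular Category

The following facts can be found in [FS90, But98]. A relation $R$ from $X$ to $Y$ is a subobject $\langle r_1,r_2\rangle:R\rightarrowtail X\times Y$. We identify a morphism with its graph, so that $R=r_1^\dagger;r_2$. Every morphism satisfies $f^\dagger;f\sqsubseteq\Delta$ and $\Delta\sqsubseteq f;f^\dagger$, and the latter is an equality exactly when $f$ is a mono. Hence
$$R\sqsubseteq f;S;g^\dagger\iff f^\dagger;R;g\sqsubseteq S.$$

A relation is *total* if $\Delta\sqsubseteq R;R^\dagger$, that is, if $r_1$ is a regular epi. It is *surjective* if $R^\dagger$ is total. The graphs are the total relations with $R^\dagger;R\sqsubseteq\Delta$, and an inclusion between graphs is an equality.

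A finite zigzag of morphisms defines a relation between its ends, by composing graphs and their converses. This relation is the image of the limit of the zigzag in the product of the ends. In particular, $f;g^\dagger$ is the pullback of $f$ and $g$.

We sometimes argue with elements. These are generalised elements, and existence means existence after precomposition with a regular epi. Functors are only applied to actual objects and morphisms.

### 1.2. Regular AM-Bisimulations

The *lifting* of $R$ is the relation $\overline FR=(Fr_1)^\dagger;Fr_2$. It satisfies $\overline Ff=Ff$ and $\overline F(R^\dagger)=(\overline FR)^\dagger$.

**Definition 1.1.** Let $(P,p,q)$ be the pullback of $f:X\to Z$ and $g:Y\to Z$. The functor $F$ *covers* it if the comparison $c:FP\to FX\times_{FZ}FY$ is a regular epi. Equivalently, $Ff;(Fg)^\dagger=(Fp)^\dagger;Fq$.

**Lemma 1.2.**

1. If $p^\dagger;q\sqsubseteq S$, then $(Fp)^\dagger;Fq\sqsubseteq\overline FS$.
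2. If $R\sqsubseteq f;S;g^\dagger$, then $\overline FR\sqsubseteq Ff;\overline FS;(Fg)^\dagger$.
3. If $F$ covers the pullback of $r_2$ and $s_1$, then $\overline FR;\overline FS\sqsubseteq\overline F(R;S)$.

*Proof.* For (1), the morphism $\langle p,q\rangle$ factors through $S$, and we apply $F$ to the factorisation. For (2), apply (1) to $f\cdot r_1$ and $g\cdot r_2$. For (3), let $p,q$ be the projections of the pullback. Then $\overline FR;\overline FS=F(r_1\cdot p)^\dagger;F(s_2\cdot q)$, and (1) applies. ∎

**Definition 1.3** ([Dub25]). Let $\alpha:X\to FX$ and $\beta:Y\to FY$ be coalgebras. A relation $R$ is a *regular AM-bisimulation* from $\alpha$ to $\beta$ if $R\sqsubseteq\alpha;\overline FR;\beta^\dagger$. It is a *behavioural equivalence* if $R=f;g^\dagger$ for homomorphisms $f$ and $g$ from $\alpha$ and $\beta$ to a common coalgebra.

The first condition asks for a regular epi $e:W\to R$ and a witness $w:W\to FR$ with $Fr_1\cdot w=\alpha\cdot r_1\cdot e$ and $Fr_2\cdot w=\beta\cdot r_2\cdot e$. Taking the image of $\langle w,e\rangle$ gives the formulation of [Dub25].

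## 2. Chain AM-Bisimulations, in Regular Categories

### 2.1. Gluing vs. Chaining

Instead of gluing witnesses in $FR$ and $FS$ into one in $F(R;S)$, we keep both. A *chain* of length $n\ge1$ is a sequence $\rho=(R_1,\dots,R_n)$ of composable relations. We put
$$|\rho|=R_1;\dots;R_n,\qquad \overline F[\rho]=\overline FR_1;\dots;\overline FR_n.$$

**Definition 2.1.** A relation $R$ is a *chain AM-bisimulation* from $\alpha$ to $\beta$ if there is a chain $\rho$ with $|\rho|=R$ and
$$R\sqsubseteq\alpha;\overline F[\rho];\beta^\dagger.$$

Thus each $(x,y)\in R$ has witnesses $w_i\in FR_i$ whose adjacent projections agree, leading from $\alpha(x)$ to $\beta(y)$. The intermediate objects need no coalgebra structure, and only one transition is inspected.

**Definition 2.2.** The functor $F$:

- *covers inhabited pullbacks* if $\mathrm{id}_P\times c$ is a regular epi for every pullback as in Definition 1.1;
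- is *$n$-normal* if $|\rho|\sqsubseteq\Delta_X$ implies $\overline F[\rho]\sqsubseteq\Delta_{FX}$, for every $X$ and every chain $\rho$ from $X$ to $X$ of length at most $n$;
- is *normal* if it is $n$-normal for all $n$.

**Example 2.3.** In $\mathbf{Set}$, the first condition is weak preservation of non-empty pullbacks. The assignment $R\mapsto\bigcup_{|\rho|\sqsubseteq R}\overline F[\rho]$ is the least lax extension of $F$. So $F$ is normal exactly when it has a lax extension preserving diagonals [GHN+25a].

**Theorem 2.4.** *Let $F$ be any endofunctor of a regular category $\mathcal C$.*

1. *Chain AM-bisimulations are closed under composition and converse. They include all regular AM-bisimulations and all behavioural equivalences.*
2. *If $F$ covers inhabited pullbacks, they are exactly the regular AM-bisimulations.*
3. *If $F$ is normal, the graph of a morphism is a chain AM-bisimulation if and only if the morphism is a homomorphism.*
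4. *If $F$ is normal and $\mathcal C$ has pushouts, every chain AM-bisimulation is included in a behavioural equivalence.*

When $F$ covers pullbacks, (1) and (2) give back Dubut's results on composition and behavioural equivalences.

*Proof.* (1) Let $\rho$ witness $R$ from $\alpha$ to $\beta$, and let $\sigma$ witness $S$ from $\beta$ to $\gamma$. Then
$$R;S\sqsubseteq\alpha;\overline F[\rho];\beta^\dagger;\beta;\overline F[\sigma];\gamma^\dagger\sqsubseteq\alpha;\overline F[\rho];\overline F[\sigma];\gamma^\dagger,$$
so the concatenation witnesses $R;S$. The chain $\rho^\dagger=(R_n^\dagger,\dots,R_1^\dagger)$ witnesses $R^\dagger$. Regular AM-bisimulations are the case $n=1$. They include the graphs of homomorphisms, so the closure properties give the behavioural equivalences.

(2) An element of $R;S$ yields an element of the pullback $P$ of $r_2$ and $s_1$. Given such an element, every element of $FR\times_{FY}FS$ comes from $FP$. The proof of Lemma 1.2(3) therefore shows that
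$$(x,z)\in R;S\ \text{ and }\ (u,v)\in\overline FR;\overline FS\quad\Longrightarrow\quad(u,v)\in\overline F(R;S).$$
By induction on the length, $(x,y)\in|\rho|$ and $(u,v)\in\overline F[\rho]$ imply $(u,v)\in\overline F|\rho|$. Take $u=\alpha(x)$ and $v=\beta(y)$.

(3) Applying normality to the chain $(f^\dagger,\rho,g)$ gives
$$|\rho|\sqsubseteq f;g^\dagger\quad\Longrightarrow\quad\overline F[\rho]\sqsubseteq Ff;(Fg)^\dagger.\tag{N}$$
If $\rho$ witnesses the graph of $h$, then (N) gives $\overline F[\rho]\sqsubseteq Fh$. Hence $h;\beta\sqsubseteq\alpha;Fh$, that is, $\beta\cdot h=Fh\cdot\alpha$. The converse was seen in (1).

(4) Let $f:X\to Z$ and $g:Y\to Z$ be the pushout of $r_1$ and $r_2$. Then $R\sqsubseteq f;g^\dagger$, so (N) gives $Ff\cdot\alpha\cdot r_1=Fg\cdot\beta\cdot r_2$. The induced morphism $Z\to FZ$ makes $f$ and $g$ homomorphisms. ∎

### 2.2. The Hypotheses are Necessary

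For the converses, we need a supply of coalgebras.

**Definition 2.5.** The functor $F$ is *weakly strong* if, for each $W$, there are morphisms $\mathrm{st}:W\times FX\to F(W\times X)$, natural in $X$, with $F\pi_2\cdot\mathrm{st}=\pi_2$.

Strong functors are weakly strong. If $W$ has a point $w$, one can take $\mathrm{st}=F\langle w\cdot{!},\mathrm{id}\rangle\cdot\pi_2$, and if $W$ is strict initial there is nothing to define. So *every* functor on sets, Stone spaces, quasi-Borel spaces or an abelian category is weakly strong.

For $u:W\to FX$, define a coalgebra on $W\times X$ by $c_u=\mathrm{st}\cdot\langle\pi_1,u\cdot\pi_1\rangle$. It satisfies $F\pi_2\cdot c_u=u\cdot\pi_1$. By naturality, $\mathrm{id}_W\times f$ is a homomorphism from $c_u$ to $c_{Ff\cdot u}$.

**Theorem 2.6.** *For a weakly strong $F$, the following are equivalent:*

1. *$F$ covers inhabited pullbacks.*
2. *Chain and regular AM-bisimulations coincide.*
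3. *Regular AM-bisimulations are closed under composition.*
4. *Every behavioural equivalence is a regular AM-bisimulation.*

*Proof.* Theorem 2.4 gives $1\Rightarrow2\Rightarrow3$. Homomorphisms and their converses are regular AM-bisimulations, so $3\Rightarrow4$.

Assume (4). Let $P$ be the pullback of $f$ and $g$, and let $(W,u,v)$ be the pullback of $Ff$ and $Fg$. Then $W\times P$ is the pullback of the homomorphisms $\mathrm{id}\times f$ and $\mathrm{id}\times g$, so it is a regular AM-bisimulation from $c_u$ to $c_v$. Each $(w,z)\in W\times P$ thus has a witness $t\in F(W\times P)$. The projections of $F\pi_2(t)\in FP$ are $u(w)$ and $v(w)$, so $c(F\pi_2(t))=w$. This proves (1). ∎

To go further, the notion must therefore change. We now show that no other change reaches more functors than ours.

**Definition 2.7.** A *theory of bisimulations* for $F$ assigns to each pair of coalgebras a class of relations between their carriers, such that:

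- these classes are closed under composition and converse;
- the graph of a morphism belongs to its class if and only if the morphism is a homomorphism.

In the language of [Dub25], this is an I-category of relations between coalgebras whose maps are the homomorphisms.

**Theorem 2.8.** *Assume that $\mathcal C$ has binary coproducts and that $+:\mathcal C\times\mathcal C\to\mathcal C$ preserves pullbacks. Assume that $F$ is weakly strong and sends each coprojection $X\to X+1$ to a mono. The following are equivalent:*

1. *$F$ is normal.*
2. *Chain AM-bisimulations form a theory of bisimulations.*
3. *There is a theory of bisimulations for $F$.*

The assumption on $\mathcal C$ holds in extensive and in abelian categories. The condition on coprojections is automatic in abelian categories. For sets, Stone spaces and quasi-Borel spaces it only concerns $X=\emptyset$, since the other coprojections split.

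*Proof.* By Theorem 2.4, only $3\Rightarrow1$ remains. Let $|\rho|\sqsubseteq\Delta_X$, and regard $\rho$ as a zigzag
$$X=X_0\leftarrow R_1\to X_1\leftarrow\dots\to X_n=X.$$
The two projections from its limit $L$ to $X$ are the same morphism $l$. Let $W$ be the limit of the image of the zigzag under $F$, with end projections $u,v:W\to FX$. We must prove $u=v$.

Put $X'=X+1$, with coprojection $\iota:X\to X'$, and consider the zigzag
$$X'\xleftarrow{[\iota,\mathrm{id}]}X_0+X'\leftarrow R_1+X'\to\dots\to X_n+X'\xrightarrow{[\iota,\mathrm{id}]}X'.$$
Its limit is $L+X'$, and both end projections are the split epi $[\iota\cdot l,\mathrm{id}]$. So it defines the relation $\Delta_{X'}$, and its product with $W$ defines $\Delta_{W\times X'}$.

Composing the projections of $W$ with the images of the coprojections gives a cone over the image of this new zigzag under $F$. Its ends are $F\iota\cdot u$ and $F\iota\cdot v$. The product with $W$ is therefore a zigzag of homomorphisms between $c_{F\iota\cdot u}$ and $c_{F\iota\cdot v}$.

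By (3), the identity is a homomorphism between these two coalgebras, so they are equal. Composing with $F\pi_2$ gives $F\iota\cdot u\cdot\pi_1=F\iota\cdot v\cdot\pi_1$. Since $X'$ has a point, $\pi_1$ is a split epi. Since $F\iota$ is a mono, $u=v$. ∎

### 2.3. Covering Fewer Pullbacks

The next proof uses a reduction to total and surjective relations, following the strategy of [GHN+25a] for sets.

**Theorem 2.9.** *If $F$ covers pullbacks along monos, then $F$ is normal.*

*Proof.* We proceed in three steps.

**Total and surjective chains.** For any functor, (N) holds for chains $\tau$ of total and surjective relations. We argue by induction, length one being Lemma 1.2(2).

Let $\tau=(T,\tau')$ with $T;|\tau'|\sqsubseteq f;g^\dagger$. The relations $h=T^\dagger;f$ and $h'=|\tau'|;g$ are total, and $h^\dagger;h'\sqsubseteq\Delta$. Hence $h'\sqsubseteq h;h^\dagger;h'\sqsubseteq h$, and symmetrically $h\sqsubseteq h'$. So $h=h'$ is a morphism, with $T\sqsubseteq f;h^\dagger$ and $|\tau'|\sqsubseteq h;g^\dagger$. By induction,
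$$\overline F[\tau]\sqsubseteq Ff;(Fh)^\dagger;Fh;(Fg)^\dagger\sqsubseteq Ff;(Fg)^\dagger.$$

**Trimming a chain.** Given $\rho$, put $k_0=\mathrm{id}$. Factorising second legs, write successively $k_{i-1};R_i=S_i;k_i$, with $S_i$ surjective and $k_i$ a mono. If $R_i$ is total, so is $S_i$. Lemma 1.2(3) gives
$$Fk_{i-1};\overline FR_i\sqsubseteq\overline F(S_i;k_i)=\overline FS_i;Fk_i.$$
With $\sigma=(S_1,\dots,S_n)$ and $k=k_n$, we get $|\rho|=|\sigma|;k$ and $\overline F[\rho]\sqsubseteq\overline F[\sigma];Fk$.

**Conclusion.** Trim $\sigma^\dagger$, whose members are total, and take the converse again. We obtain a mono $l$ and a chain $\tau$ of total and surjective relations with
$$|\rho|=l^\dagger;|\tau|;k,\qquad\overline F[\rho]\sqsubseteq(Fl)^\dagger;\overline F[\tau];Fk.$$
If $|\rho|\sqsubseteq\Delta$, then $|\tau|\sqsubseteq l;k^\dagger$. The first step gives $\overline F[\tau]\sqsubseteq Fl;(Fk)^\dagger$, so $\overline F[\rho]\sqsubseteq\Delta$. ∎

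**Theorem 2.10.** *An endofunctor of an abelian category, additive or not, is normal if and only if it preserves monos. Hence it has a theory of bisimulations if and only if it preserves monos.*

*Proof.* In any regular category, normality for the chain $(m,m^\dagger)$ shows that $Fm$ is a mono whenever $m$ is.

Conversely, let $(h,k)$ be the pushout of a span $(p,q)$. It is the cokernel of $\langle p,-q\rangle$, so $p^\dagger;q=h;k^\dagger$. Commutativity alone gives $(Fp)^\dagger;Fq\sqsubseteq Fh;(Fk)^\dagger$. Replacing spans by their pushouts repeatedly, we find for each chain $\rho$ a cospan $(f,g)$ with
$$|\rho|=f;g^\dagger,\qquad\overline F[\rho]\sqsubseteq Ff;(Fg)^\dagger.$$

Suppose $|\rho|\sqsubseteq\Delta_X$. Factorise $[f,g]=m\cdot[f_0,g_0]$, with $m$ a mono and $[f_0,g_0]$ an epi. If $f(x)+g(x')=0$, then $(x,-x')\in|\rho|$, so $x+x'=0$. The codiagonal of $X$ therefore factors through $[f_0,g_0]$. This gives $d$ with $d\cdot f_0=d\cdot g_0=\mathrm{id}$.

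If $Ff(u)=Fg(v)$, then $Ff_0(u)=Fg_0(v)$ because $Fm$ is a mono. Applying $Fd$ yields $u=v$. The last claim follows from Theorem 2.8. ∎

## 3. Chain AM-Bisimulations in a Topos

We now use power-objects and the internal logic of a topos [Joh02]. Write $\eta:X\to\mathcal PX$ for the singleton morphism. Write $O$ for the inclusion relation on $\mathcal PX$, with legs $o_1,o_2$. A relation $R$ from $X$ to $Y$ is classified by $\xi_R:Y\to\mathcal PX$, where $\xi_R(y)=\{x\mid(x,y)\in R\}$.

### 3.1. Chains of Inclusions

One family of chains dominates all the others.

**Lemma 3.1.** *If $\rho$ has length $n$ and $|\rho|\sqsubseteq R$, then $\overline F[\rho]\sqsubseteq F\eta;(\overline FO)^n;(F\xi_R)^\dagger$.*

*Proof.* Put $k_0=\eta$ and $k_n=\xi_R$. For $0<i<n$, put $k_i=\xi_{R_1;\dots;R_i}$. Then $R_i\sqsubseteq k_{i-1};O;k_i^\dagger$ for every $i$. Apply Lemma 1.2(2) and compose. ∎

Conversely, the chain $(\eta,O,\dots,O,\xi_R^\dagger)$ has composite $R$. Since $\xi_\Delta=\eta$, we obtain:

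**Corollary 3.2.** *In a topos:*

- *$R$ is a chain AM-bisimulation if and only if $R\sqsubseteq\alpha;F\eta;(\overline FO)^n;(F\xi_R)^\dagger;\beta^\dagger$ for some $n\ge1$;*
- *$F$ is normal if and only if $F\eta;(\overline FO)^n;(F\eta)^\dagger\sqsubseteq\Delta_{FX}$ for all $X$ and all $n\ge1$.*

### 3.2. Tame Functors are Normal

Following [GHN+25a], a pullback is *1/4-iso* if one of its projections is an isomorphism.

**Definition 3.3.** A functor is *tame* if it covers 1/4-iso pullbacks and pullbacks of two split epis.

**Proposition 3.4.** *A tame endofunctor of an elementary topos is normal.*

*Proof.* The relation $O$ is transitive and its legs are split epis. By Lemma 1.2(3), $\overline FO$ is transitive, so it is enough to treat $n=1$ in Corollary 3.2. Let $t\in FO$ and $u_1,u_2\in FX$ satisfy $Fo_i(t)=F\eta(u_i)$. Define $h:O\to\mathcal PX$ by
$$h(A,B)=\{x\mid A=\{x\}\ \vee\ B=\{x\}\}.$$
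Since $A\subseteq B$, either of $A=\{x\}$ and $B=\{x\}$ implies $h(A,B)=\{x\}$.

Fix $i\in\{1,2\}$. Factorise $\langle o_i,h\rangle$ as an epi $e:O\to Q$ followed by a mono $\langle q_1,q_2\rangle$. Let $j:X\to Q$ send $x$ to $(\{x\},\{x\})$. By the previous observation, the pullback of $q_1$ and $\eta$ is $(X,j,\mathrm{id})$, which is 1/4-iso.

As $Fq_1(Fe(t))=F\eta(u_i)$, we get $Fe(t)=Fj(u_i)$. Applying $Fq_2$ gives $Fh(t)=F\eta(u_i)$. This holds for both values of $i$, so $F\eta(u_1)=F\eta(u_2)$. The pullback of $\eta$ with itself is also 1/4-iso, so $u_1=u_2$. ∎

### 3.3. Normal Functors Embed in Tame Ones

In a Grothendieck topos, the union $\bigcup_{n\ge1}(\overline FO)^n$ exists and is stable under pullback. It is a preorder on $F\mathcal PX$, which we denote by $\preceq$.

The next construction generalises the monotone neighbourhood functor. The transformation $\theta$ is inspired by Moss's modality [Mos99] and its use in [MV15].

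**Lemma 3.5.** *For every endofunctor $F$ of a Grothendieck topos, there are a tame endofunctor $M$ and a natural transformation $\theta:F\Rightarrow M$ such that $\theta(u)=\theta(v)$ implies $F\eta(u)\preceq F\eta(v)$. Moreover, $M$ covers all pullbacks of two epis.*

*Proof.* If $k:\mathcal PX\to\mathcal PY$ is monotone, then $Fk$ is monotone for $\preceq$, by Lemma 1.2(2). If $k\subseteq k'$ pointwise, then $Fk\preceq Fk'$ pointwise, by Lemma 1.2(1). Hence, for $f:X\to Y$, the adjunctions $\exists_f\dashv f^*\dashv\forall_f$ between power-objects give adjunctions $F\exists_f\dashv Ff^*\dashv F\forall_f$.

Define
$$\begin{aligned}
MX&=\{U\in\mathcal P(F\mathcal PX)\mid U\text{ is upward closed for }\preceq\},\\
Mf(U)&=\{\psi\mid Ff^*(\psi)\in U\},\\
\theta_X(u)&=\{\varphi\mid F\eta(u)\preceq\varphi\}.
\end{aligned}$$
Since $Ff^*$ is monotone, $M$ is a functor. The stated implication follows from reflexivity of $\preceq$.

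**Naturality.** Using $\exists_f\cdot\eta=\eta\cdot f$, we have
$$F\eta(u)\preceq Ff^*(\psi)\iff F(\exists_f\cdot\eta)(u)\preceq\psi\iff F\eta(Ff(u))\preceq\psi.$$

**Tameness.** Let $(P,p,q)$ be the pullback of $f:X\to Z$ and $g:Y\to Z$. Let $U\in MX$ and $V\in MY$ satisfy $Mf(U)=Mg(V)$. This means that $Ff^*(\psi)\in U$ if and only if $Fg^*(\psi)\in V$.

We have $f^*\cdot\forall_f\subseteq\mathrm{id}\subseteq f^*\cdot\exists_f$. The Beck-Chevalley equations give $g^*\cdot\forall_f=\forall_q\cdot p^*$ and $g^*\cdot\exists_f=\exists_q\cdot p^*$. Taking $\psi=F\forall_f(\varphi)$, and then $\psi=F\exists_f(\varphi)$, we get
$$F(\forall_q\cdot p^*)(\varphi)\in V\ \Longrightarrow\ \varphi\in U\ \Longrightarrow\ F(\exists_q\cdot p^*)(\varphi)\in V.\tag{$*$}$$

- If the pullback is 1/4-iso, we may assume $q=\mathrm{id}$. Then $(*)$ says that $U=Mp(V)$, as required.
- If $f$ and $g$ are epis, so are $p$ and $q$. Hence $\forall_p\cdot p^*$ and $\forall_q\cdot q^*$ are identities. Put
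$$T=\{\chi\in F\mathcal PP\mid F\forall_p(\chi)\in U\ \vee\ F\forall_q(\chi)\in V\}.$$
This is upward closed. Moreover, $\varphi\in Mp(T)$ exactly when $\varphi\in U$ or $F(\forall_q\cdot p^*)(\varphi)\in V$. So $Mp(T)=U$ by $(*)$, and symmetrically $Mq(T)=V$. ∎

A *regular embedding* is a full and faithful functor preserving finite limits and regular epis.

**Theorem 3.6.**

1. *An endofunctor of a Grothendieck topos is normal if and only if it is a subfunctor of a tame endofunctor.*
2. *An endofunctor $F$ of a small regular category $\mathcal C$ is normal if and only if there are a regular embedding $J$ of $\mathcal C$ into a Grothendieck topos, a tame endofunctor $M$ of that topos, and a natural transformation $\theta:JF\Rightarrow MJ$ with monic components.*

As usual, smallness can be arranged by enlarging the universe.

*Proof.* **Sufficiency.** We treat both statements at once, with $J=\mathrm{Id}$ in (1). The functor $J$ preserves composition and converse of relations, and preserves and reflects inclusions. If $|\rho|\sqsubseteq\Delta$, then $\overline M[J\rho]\sqsubseteq\Delta$ by Proposition 3.4. Naturality gives $J(\overline FR)\sqsubseteq\theta;\overline M(JR);\theta^\dagger$ for each $R$. Therefore
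$$J(\overline F[\rho])\sqsubseteq\theta;\overline M[J\rho];\theta^\dagger\sqsubseteq\theta;\theta^\dagger=\Delta.$$

**Necessity in (1).** By Corollary 3.2, the transformation of Lemma 3.5 has monic components.

**Necessity in (2).** Let $\mathcal E$ be the topos of sheaves on $\mathcal C$, where a sieve covers when it contains a regular epi. The Yoneda functor $J:\mathcal C\to\mathcal E$ is a regular embedding [Joh02]. Define an endofunctor of $\mathcal E$ by left Kan extension:
$$\widetilde FA=\operatorname*{colim}_{k:JC\to A}JFC.$$
Since $J$ is full and faithful, $\widetilde FJ\cong JF$. Apply Lemma 3.5 to $\widetilde F$. Representables generate $\mathcal E$, so it remains to show that morphisms $u,v:W\to FX$ with $\widetilde F\eta(u)\preceq\widetilde F\eta(v)$ are equal.

Colimits of sheaves are sheafified pointwise colimits. So, after passing to a regular epi onto $W$, an element of $\widetilde FA$ at stage $W$ is represented by a triple $(C,k,w)$ with $k:JC\to A$ and $w:W\to FC$. Two triples represent the same element exactly when, after a further such passage, they are joined by finitely many moves
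$$(C,\ k'\cdot Jh,\ w)\ \longleftrightarrow\ (C',\ k',\ Fh\cdot w),\qquad h:C\to C'.$$
Similarly, a step of the lifting of $O$ is represented by a move $(C,k,w)\to(C,k',w)$, where $k,k':JC\to\mathcal PJX$ and $k\subseteq k'$ pointwise.

After one passage, our pair lies in a finite power of that lifting. After finitely many more, a finite sequence of moves leads from $(X,\eta,u)$ to $(X,\eta,v)$. Record $h$ or $h^\dagger$ for each move of the first kind, according to its direction, and $\Delta_C$ for each move of the second kind. This gives a chain $\rho$ in $\mathcal C$ with $(u,v)\in\overline F[\rho]$.

If a move from $k$ to $k'$ is recorded as $R$, then $JR\sqsubseteq k;O;k'^\dagger$. Hence $J|\rho|\sqsubseteq\eta;O;\eta^\dagger=\Delta$. So $|\rho|\sqsubseteq\Delta$, and normality gives $u=v$. ∎

## 4. Normality is not a Limit-Preservation Property

We now show that the passage to subfunctors in Theorem 3.6 cannot be avoided. A set functor $F$ *preserves* the limit $L$ of a small diagram $D$ if the comparison $FL\to\lim FD$ is bijective. It *weakly preserves* the limit if the comparison is surjective.

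**Theorem 4.1.** *For every $n\ge2$, there are finitary set functors $F_1$ and $F_2$, preserving finite sets and the empty set, such that:*

1. *they preserve exactly the same limits, and weakly preserve exactly the same limits;*
2. *$F_1$ is normal;*
3. *$F_2$ is $n$-normal but not normal.*

By Theorem 2.8, $F_1$ has a theory of bisimulations and $F_2$ has none.

### 4.1. Three Functors

Let $TX$ be the set of terms $t_j(a;z,b,y)$, with *index* $j\in\mathbb Z/2n$, pairs $a,b\in X^2$, and $y,z\in X$. We call $a$ the *head*, and the six elements of $X$ the *entries*. Let $GX$ be the quotient of $TX$ by the equivalence generated by all instances of
$$\begin{aligned}
t_j((x,x);z,b,y)&\equiv t_k((x,x);z',b',y'),&&&&\text{(E1)}\\
t_j(a;z,a,y)&\equiv t_j(a;z',a,y')&&\text{for }j\in\{0,n\},&&\text{(E2)}\\
t_j(a;z,(y,y),y)&\equiv t_{j+1}(a;z,(z,z),y).&&&&\text{(E3)}
\end{aligned}$$
These equations are stable under substitution, so $G$ is a functor. They are modelled on the counterexample of [GHN+25a], lengthened using the Hagemann-Mitschke identities [HM73].

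Adding $n$ to the index is a natural involution $\sigma$ of $T$ that respects the equations. Put
$$H=G/\sigma,\qquad K=G\times_H(T/\sigma).$$
An element of $KX$ is thus a pair $([t],\{t,\sigma t\})$ for some term $t$.

All equations preserve the head. Fix a head $a$ with $a_1\ne a_2$. Call a term *special* if $j\in\{0,n\}$ and $b=a$, and *flat* if $z=b_1=b_2=y$. For this head, (E1) does not apply, (E2) involves only special terms, and (E3) involves only non-special terms. Consequently:

- **(a)** The special terms form two classes in $G$, one for each of the indices $0$ and $n$. They form one class in $H$.
- **(b)** Non-special terms that are equal in $G$ or in $H$ have the same set of entries.
- **(c)** The indices of non-flat terms that are equal in $G$ differ by at most one. Indeed, (E3) preserves flatness, and a non-flat term occurs in at most one instance of it.

**Lemma 4.2.** *The functors $H$ and $K$ are normal. The functor $G$ is $n$-normal but not normal.*

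*Proof.* All three functors preserve $\emptyset$, hence injections. For terms over $\mathcal PX$, write $s\subseteq s'$ when the indices agree and the entries are included one by one.

**$G$ is not normal.** Let $X=\{1,2\}$ and $a=(\{1\},\{2\})$. Abbreviate $t_j(a;\emptyset,b,X)$ by $t_j\langle b\rangle$. Then
$$t_0\langle a\rangle\subseteq t_0\langle X,X\rangle\equiv t_1\langle\emptyset,\emptyset\rangle\subseteq t_1\langle X,X\rangle\equiv\dots\equiv t_n\langle\emptyset,\emptyset\rangle\subseteq t_n\langle a\rangle.$$
By (E2), the ends represent the images under $G\eta$ of the two special classes with head $(1,2)$. These classes are distinct by (a), so Corollary 3.2 applies.

**The other claims.** By Lemma 3.1, a failure of normality at length $m$ gives a sequence of terms over $\mathcal PX$,
$$s_0'\equiv s_1\subseteq s_1'\equiv s_2\subseteq\dots\equiv s_m\subseteq s_m'\equiv s_{m+1}.$$
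Here $\equiv$ is equality in the functor under consideration. The two ends have singleton entries and represent different elements.

In $K$, the relation $\equiv$ preserves each entry. The entries increase from singletons to singletons, so they are constant. All inclusions are then equalities, a contradiction. Hence $K$ is normal.

In $G$ and $H$, the same argument shows that the head is a constant pair $a$ of singletons. By (E1), we must have $a_1\ne a_2$. We make two observations.

- **(↑)** If a term is non-special and all its entries are non-empty, the same holds for all later terms.
- **(↓)** If a term is non-special and all its entries have size at most one, the same holds for all earlier terms.

For the steps $\equiv$, both follow from (a) and (b). For the inclusions, (↑) holds because a non-empty subset of $a_i$ equals $a_i$. Likewise, (↓) holds because a superset of $a_i$ of size at most one equals $a_i$.

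If one end is non-special, these observations show that so is the other, and then that all entries in the sequence are singletons. All inclusions are again equalities, a contradiction. So both ends are special. For $H$ this contradicts (a), and hence $H$ is normal.

For $G$, the indices of the ends are $0$ and $n$, in some order. No term in the sequence is flat: a flat term satisfies the premise of (↑) if $z\neq\emptyset$, and that of (↓) if $z=\emptyset$. By (a), the index does not change at the two outer steps $\equiv$. By (c), it changes by at most one at each of the $m-1$ inner ones. So $m-1\ge n$, and $G$ is $n$-normal. ∎

### 4.2. Comparing Limits

**Lemma 4.3.** *A limit weakly preserved by $H$ and $K$ is weakly preserved by $G$. The same holds for preservation.*

*Proof.* Let $(p_i:L\to D_i)$ be the limit, and let $\phi:G\Rightarrow H$ be the quotient. Take a compatible family $g_i\in GD_i$. There is $h\in HL$ with $Hp_i(h)=\phi(g_i)$ for all $i$. Choose $o\in(T/\sigma)L$ above $h$. The pairs
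$$\big(g_i,\ (T/\sigma)p_i(o)\big)\in KD_i$$
form a compatible family. It comes from an element of $KL$, whose first component is sent to each $g_i$.

Suppose now that the comparisons for $H$ and $K$ are also injective, and that $g,g'\in GL$ have the same images. Then $\phi(g)=\phi(g')$. Choose $o$ above this element. The elements $(g,o)$ and $(g',o)$ of $KL$ have the same images, so $g=g'$. ∎

*Proof of Theorem 4.1.* Put $F_1=H\times K$ and $F_2=G\times H\times K$.

Each of $G$, $H$ and $K$ maps naturally to the identity functor, by taking $a_1$. Each also receives a natural transformation from it, given by the term of index $0$ with constant entries. So there are natural transformations between any two of them, and every factor of $F_1$ or $F_2$ is a retract of that product.

Surjections and bijections are closed under products and retracts. Hence $F_1$ or $F_2$ (weakly) preserves a limit exactly when all its factors do, and Lemma 4.3 gives (1).

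Finally, $m$-normality passes to subfunctors, as in the proof of Theorem 3.6. It passes to products by projecting the witnesses. So Lemma 4.2 gives (2) and (3). ∎

## 5. Examples

### 5.1. Bounded Vietoris Bisimulations

Stone spaces form a regular category with pushouts. Let $\mathcal V_3X$ be the closed subspace of the Vietoris space consisting of the subsets with at most three points. Put $FX=A\times\mathcal V_3X$, for a non-empty Stone space $A$. This functor preserves pullbacks along monos, so it is normal by Theorem 2.9.

Now map two three-point spaces onto a two-point space, with fibres of sizes $(2,1)$ and $(1,2)$. A subset of the pullback projecting onto both spaces needs four points. By Theorem 2.6, regular AM-bisimulations do not compose and miss some behavioural equivalences. Chain AM-bisimulations have neither defect, and remain sound.

### 5.2. Neighbourhood Systems in a Topos

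For $F=\mathrm{Id}$, the functor $M$ of Lemma 3.5 is the internal monotone neighbourhood functor. It is therefore normal on every Grothendieck topos, including nominal sets and the presheaf toposes used for name-passing. Already in $\mathbf{Set}$, it does not cover pullbacks along monos [GHN+25a].

### 5.3. Systems over Modules

On abelian groups, let $FX=\mathbb Z\times(X/\mathrm{tors}\,X)^A$, for a non-empty set $A$. For the pullback of $\mathbb Z\to\mathbb Z/2\leftarrow0$, the comparison is the inclusion of $\mathbb Z\times(2\mathbb Z)^A$ in $\mathbb Z\times\mathbb Z^A$. So regular AM-bisimulations do not compose, by Theorem 2.6. However, $F$ preserves monos, so it is normal by Theorem 2.10.

### 5.4. Quasi-Borel Spaces

The conclusion of [Dub25] suggests quasi-Borel spaces [HKSY17] as a setting for probabilistic systems. Their standard probability monad $\mathsf P$ cannot serve this purpose.

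Sabok, Staton, Stein and Wolman [SSSW21] proved that the singleton map $\mathbb R\to2^{\mathbb R}$ sends every atomless probability measure to the Dirac measure at $\emptyset$. This map is a mono, so $\mathsf P$ does not preserve monos and is not normal. The category is regular and extensive, and $\mathsf P\emptyset=\emptyset$. By Theorem 2.8, there is no theory of bisimulations for $\mathsf P$, nor for $A\times\mathsf P(-)$ with $A$ non-empty.

## 6. Conclusion

Keeping a chain of witnesses extends regular AM-bisimulations from functors that cover pullbacks to all normal functors. Under the assumptions of Theorem 2.8, no theory of bisimulations reaches further. Normality is a pullback condition up to embedding, but it is determined neither by the limits the functor preserves nor by chains of bounded length.

Two questions remain. Our converses use a weak strength, and we have no exact condition without it. We also do not know whether a normal functor on an elementary topos always embeds in a tame endofunctor of that same topos, since our construction uses a countable union.
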